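# A direct proof of the uniqueness theorems for twisted algebras of self-similar groupoid actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Kwaśniewski–Mundey theorem on intersection properties of twisted $L^P$-operator algebras of self-similar groupoid actions on arbitrary graphs. It covers the Cuntz–Krieger algebras, the Toeplitz algebras, their cores, and the converse implications. The proof compresses a finite sum of monomials to a scalar multiple of an idempotent and then sums a Neumann series. The same compression gives their criteria for Cartan inclusions, simplicity and pure infiniteness. We also show that for row-finite graphs the reduced and essential Toeplitz algebras coincide, with no amenability assumption.

## Introduction

Uniqueness theorems say that ideals in an algebra given by generators and relations can be detected on a few idempotents. The classical examples are due to Cuntz and Krieger [CK] and, for Toeplitz algebras, to Fowler and Raeburn [FR]. For self-similar actions [Ne, EP] the underlying groupoids need not be Hausdorff, and such theorems have to be stated for the essential algebras of [KMe].

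Kwaśniewski and Mundey [KM] obtained uniqueness theorems for twisted groupoid actions on arbitrary graphs, and for operator algebras on $L^p$-spaces. Their main structural result is the theorem *Intersection properties* in [KM, Subsection 9.3]. Its proof has four stages:

1. the universal algebras are identified with twisted groupoid algebras by disintegrating representations;
2. topological freeness of the groupoids is characterised;
3. injectivity on the diagonal is reduced to conditions on vertices and edges;
4. the general results [BKM, Theorems 5.10 and 5.13], which rest on generalised expectations, are applied.

We know of no shorter proof. The recent uniqueness theorems of Starling [St] for untwisted $C^*$-algebras also rely on general theorems about groupoid algebras.

Here all four stages are replaced by a calculation with the generators. We use no disintegration, gauge action or structure theory of $L^p$-spaces, and no value of the twist is ever computed. Groupoids appear only because they index the basis on which the essential algebra is defined.

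### Conditions and results

Let $(G,E,\sigma)$ be a twisted self-similar action of a countable groupoid on a countable graph, and let $\emptyset\ne P\subseteq[1,\infty]$. The following conditions come from [KM]; the terminology is recalled in Section 1.

- **(Evr)** Each $g\in G$ either moves or strongly fixes some path in $s(g)E^*$.
- **(Cyc)** All $G$-cycles have entrances.
- **(Rec)** A $g$-fixed path whose source is a finite receiver is strongly $g$-fixed.
- **(Fin)** For each $g$, the set of minimal strongly $g$-fixed paths is finite.
- **(Min)** The only $G$-invariant, hereditary, saturated sets of vertices are $\emptyset$ and $E^0$.
- **(Con)** Each vertex is the range of a path whose source is a base vertex of a $G$-cycle with an entrance.

We treat four cases at once. Each row below specifies an algebra $A$, a space $X$, a subalgebra $D\subseteq C_0(X)\subseteq A$, and a condition (F).

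| $A$ | $X$ | $D$ | (F) |
|---|---|---|---|
| $\mathcal O^P(G,E,\sigma)$ | $\partial E$ | $C_0(E^0)$ | (Evr) and (Cyc) |
| $\mathcal T^P(G,E,\sigma)$ | $E^{\le\infty}$ | $C_0(E^{\le1})$ | (Evr) and (Rec) |
| $\mathcal O^P(G,E,\sigma)_*$, $*=0,00$ | $\partial E$ | $C_0(X)$ | (Evr) |
| $\mathcal T^P(G,E,\sigma)_*$, $*=0,00$ | $E^{\le\infty}$ | $C_0(X)$ | (Evr) and (Rec) |

We write $A_{\rm red}$ and $A_{\rm ess}$ for the reduced and essential versions of $A$, and $\pi$ for the canonical map to $A_{\rm ess}$. A subalgebra *detects ideals* if it has nonzero intersection with every nonzero closed ideal.

**Theorem A (Intersection properties).** *Fix a row of the table.*

1. *If (F) holds, then $D$ detects ideals in $A_{\rm ess}$, and every ideal $I$ of $A$ with $I\cap D=\{0\}$ lies in $\ker\pi$. In the second row, $\ker\pi$ contains the kernel of every Coburn–Toeplitz representation of $A$.*
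2. *If $\sigma$ is trivial and (F) fails, then $A$ has a representation $\theta$ that is injective on $C_0(X)$ and satisfies $\ker\theta\not\subseteq\ker\pi$. Hence the assertions about $\ker\pi$ in (1) fail, and $D$ does not detect ideals in $A$.*

This contains all six parts of the theorem of [KM], with their converses. For $P=\{2\}$ it gives the epimorphisms $A\to C^*(W,T)\to A_{\rm ess}$ of their Cuntz–Krieger and Coburn–Toeplitz uniqueness theorems. The other two structural theorems of [KM, Subsection 9.3] follow from the same calculation.

**Theorem B (Cartan subalgebras).** *Fix a row of the table.*

1. *If (Fin) holds, then $A_{\rm red}=A_{\rm ess}$, and this algebra has a canonical faithful contractive projection onto $C_0(X)$.*
2. *If (Fin) holds, then $C_0(X)$ is maximal abelian in $A_{\rm red}$ if and only if (F) holds.*
3. *For $P=\{2\}$, the inclusion $C_0(X)\subseteq A_{\rm red}$ is Cartan if and only if (Fin) and (F) hold.*

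**Theorem C (Simplicity and pure infiniteness).** *Let $A=\mathcal O^P(G,E,\sigma)$.*

1. *If (Evr), (Cyc) and (Min) hold, then $A_{\rm ess}$ is simple. If (Con) also holds, then it is purely infinite.*
2. *For trivial $\sigma$, the algebra $A$ is simple if and only if (Evr), (Cyc) and (Min) hold and $\pi$ is injective. In that case (Con) implies that $A$ is purely infinite.*

The introduction of [KM] supplements the uniqueness theorems with sufficient conditions for $A=A_{\rm ess}$. These are separate results on amenability and singular ideals, and we do not reprove them. Section 5 strengthens the one on singular ideals for row-finite graphs.

### Relation to earlier work

Compressing an element until it becomes invertible in a corner is Cuntz's method [Cu]. It was adapted to self-similar groups by Nekrashevych [Ne], and to $L^p$-algebras of graphs by Phillips [Ph] and by Cortiñas, Montero and Rodríguez [CMR]; see also [GT]. Its algebraic form is the reduction theorem for Leavitt path algebras [AAS, Theorem 2.2.11].

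Our Proposition 3.3 is a combinatorial counterpart of the pinching arguments in [AS, BKM, CTT]. Lemma 2.1 is a special case of known facts about Hausdorff points [KMe, BKM]. The obstructions in Lemma 3.5 are those found in [KM], and the use of orbit representations for converses goes back to [AS]. Our contribution is to show that the direct method proves the whole theorem, despite twists, infinite receivers and non-Hausdorffness.

### Organization of the paper

Section 1 recalls the definitions. Section 2 records two facts about the matrix of an element of the essential algebra. Section 3 contains the compression argument, and Section 4 deduces Theorems A–C. Section 5 treats row-finite graphs.

## 1. Self-similar actions and their algebras

### 1.1. Paths and actions

Let $E=(E^0,E^1,r,s)$ be a countable graph. Paths $\mu=\mu_1\mu_2\cdots$ satisfy $s(\mu_i)=r(\mu_{i+1})$, and vertices are paths of length zero. We write $E^*$ for the finite paths and $vE^*$ for those with range $v$. Two finite paths are *comparable* if one is a prefix of the other. A vertex $v$ is a *finite receiver* if $vE^1$ is finite, a *source* if $vE^1$ is empty, and *regular* if $vE^1$ is finite and nonempty.

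The space $E^{\le\infty}$ consists of all finite and infinite paths. Removing the finite paths $\mu$ with $s(\mu)$ regular leaves $\partial E$. Let $X$ be either space. It is locally compact and Hausdorff, and the set $Z(\mu)$ of paths in $X$ with prefix $\mu\in E^*$ is nonempty, compact and open. An infinite path has the cylinders of its prefixes as a neighbourhood basis. A finite path $\xi$ has the basis $Z(\xi)\setminus\bigcup_{e\in F}Z(\xi e)$, with $F\subseteq s(\xi)E^1$ finite.

Let $G$ be a countable groupoid with unit space $E^0$. A *self-similar action* consists of a length-preserving action of $G$ on $E^*$, by bijections $s(g)E^*\to r(g)E^*$, and elements $g|_\mu\in s(g\mu)\,G\,s(\mu)$ such that
$$g(\mu\nu)=(g\mu)(g|_\mu\nu),\qquad g|_{\mu\nu}=(g|_\mu)|_\nu,\qquad (gh)|_\mu=g|_{h\mu}\,h|_\mu,\qquad g|_{s(g)}=g.$$
The action extends to $X$. We say that $g$ *strongly fixes* $\mu$ if $g\mu=\mu$ and $g|_\mu=s(\mu)$. Such a path is *minimal* if no proper prefix is strongly $g$-fixed. Applied to paths of length zero, (Rec) says that $vGv=\{v\}$ for each finite receiver $v$.

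A *$G$-cycle* is a finite path $\kappa$ of positive length with $r(\kappa)\,G\,s(\kappa)\ne\emptyset$. Its *base vertices* are $s(\kappa)$ and the $r(\kappa_i)$. It *has an entrance* if some base vertex receives at least two edges. Since $s(\kappa)$ and $r(\kappa)$ receive equally many edges, some $r(\kappa_i)$ then receives an edge $e\ne\kappa_i$. Thus:

$$\text{if $\kappa$ has an entrance, then some $\rho\in r(\kappa)E^*$ is incomparable with $\kappa$,}\tag{1.1}$$

namely $\rho=\kappa_1\cdots\kappa_{i-1}e$.

A set $H\subseteq E^0$ is *hereditary* if $r(e)\in H$ implies $s(e)\in H$. It is *saturated* if it contains every regular $v$ with $s(vE^1)\subseteq H$.

### 1.2. Representations and monomials

A twist $\sigma=(\sigma_G,\sigma_{\bowtie})$ is a pair of normalised $\mathbb T$-valued functions satisfying the cocycle identities of [KM, Section 8]. We shall not need these identities explicitly. As in [KM], an $L^\infty$-space means a space $C_0(\Omega)$.

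A *representation* of $(G,E,\sigma)$ on an $L^p$-space consists of contractions $W_g$, $T_e$, $T_e^*$ with the following properties.

- The $W_v$, $v\in E^0$, are pairwise orthogonal hermitian idempotents.
- The $Q_e:=T_eT_e^*$ are pairwise orthogonal hermitian idempotents, and $Q_e\le W_{r(e)}$.
- $T_e^*T_e=W_{s(e)}$, $\;T_eT_e^*T_e=T_e$ and $T_e^*T_eT_e^*=T_e^*$.
- $W_gW_h=\sigma_G(g,h)W_{gh}$ and $W_gT_e=\sigma_{\bowtie}(g,e)T_{ge}W_{g|_e}$ for composable pairs.

Hermitian idempotents $q$ satisfy $\|1-2q\|=\|e^{i\pi q}\|\le1$, and hence $\|1-q\|\le1$. This is all we use about them. In particular, for a finite receiver $v$,
$$\Delta_v:=W_v-\sum_{e\in vE^1}Q_e=W_v\prod_{e\in vE^1}(1-Q_e)$$
is a contractive idempotent. The representation is *covariant* if $\Delta_v=0$ for all regular $v$.

Put $T_v=T_v^*=W_v$, $\;T_\mu=T_{\mu_1}\cdots T_{\mu_n}$, $\;T_\mu^*=T_{\mu_n}^*\cdots T_{\mu_1}^*$ and $Q_\mu=T_\mu T_\mu^*$. We write $x\doteq y$ if $x\in\mathbb Ty$. The scalars hidden by this notation depend only on $\sigma$ and the indices, not on the representation.

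**Lemma 1.1.** *We have $T_\beta^*T_{\beta\rho}=T_\rho$ and $T_{\beta\rho}^*T_\beta=T_\rho^*$, while $T_\beta^*T_\mu=0$ for incomparable $\beta,\mu$. For $\mu\in s(g)E^*$,*
$$W_gT_\mu\doteq T_{g\mu}W_{g|_\mu},\qquad T_{g\mu}^*W_g\doteq W_{g|_\mu}T_\mu^*.$$

*Proof.* By induction it suffices to treat edges, and only the last formula is not immediate. We use the fact that hermitian idempotents are determined by their ranges [Pa], in the following form.

Let $W_g^*\doteq W_{g^{-1}}$ be normalised so that $W_gW_g^*=W_{r(g)}$ and $W_g^*W_g=W_{s(g)}$. Put $q=W_gQ_eW_g^*$ and $q'=Q_{ge}$. The relations for $W_gT_e$ and $W_{g^{-1}}T_{ge}$ give $q'q=q$ and $qq'=q'$. Hence $(q-q')^2=0$, and
$$y:=W_{r(g)}(1-2q')\cdot W_g(1-2Q_e)W_g^*=W_{r(g)}+2(q-q').$$
This $y$ is a contraction and $y^k=W_{r(g)}+2k(q-q')$ for all $k$, so $q=q'$. Therefore
$$T_{ge}^*W_g=T_{ge}^*Q_{ge}W_g=T_{ge}^*W_gT_eT_e^*\doteq W_{g|_e}T_e^*.\qquad\square$$

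The inverse semigroup $S$ of the action consists of $0$ and the triples $t=(\alpha,g,\beta)$ with $\alpha,\beta\in E^*$ and $g\in s(\alpha)Gs(\beta)$. Here $t^*=(\beta,g^{-1},\alpha)$ and
$$(\alpha,g,\beta)(\mu,h,\nu)=\begin{cases}(\alpha(g\rho),\,g|_\rho h,\,\nu)&\text{if }\mu=\beta\rho,\\ (\alpha,\,g(h|_\rho),\,\nu\rho)&\text{if }\beta=\mu(h\rho),\\ 0&\text{otherwise.}\end{cases}$$
Put $f_\mu=(\mu,s(\mu),\mu)$. The *monomial* with label $t$ is $m_t=T_\alpha W_gT_\beta^*$, and $m_0=0$. Lemma 1.1 gives $m_tm_u\doteq m_{tu}$.

The algebra $\mathcal T^P(G,E,\sigma)$ is the closed span of the monomials in the norm that is universal for representations on $L^p$-spaces, $p\in P$. Using only covariant representations gives $\mathcal O^P(G,E,\sigma)$. The *cores* are the closed spans of the monomials with labels in the inverse subsemigroups
$$S_0=\{(\alpha,g,\beta):|\alpha|=|\beta|\}\cup\{0\},\qquad S_{00}=\{(g\beta,g|_\beta,\beta):\beta\in s(g)E^*\}\cup\{0\}.$$
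The closed span of the $Q_\mu$ is the diagonal $C_0(X)$, with $Q_\mu=1_{Z(\mu)}$. The subalgebras $C_0(E^0)$ and $C_0(E^{\le1})$ are the closed spans of the $Q_\mu$ with $|\mu|=0$ and $|\mu|\le1$, respectively.

A representation of a Banach algebra is a contractive homomorphism. A representation of $\mathcal T^P(G,E,\sigma)$ is *Coburn–Toeplitz* if it annihilates none of the $W_v$ and none of the $\Delta_v$.

### 1.3. Reduced and essential algebras

An element $t=(\alpha,g,\beta)$ acts on its *domain* $Z(\beta)\subseteq X$ by $h_t(\beta\xi)=\alpha(g\xi)$. Let $\mathcal G$ be the groupoid of germs $[t,\xi]$, with source $\xi$ and range $h_t(\xi)$. Here $[t,\xi]=[u,\xi]$ if and only if $tf_\mu=uf_\mu$ for some finite prefix $\mu$ of $\xi$. The sets $[t,V]=\{[t,\xi]:\xi\in V\}$, for $V$ open in the domain of $t$, form a basis for the topology. We identify $\xi\in X$ with the unit $[f_{r(\xi)},\xi]$. If the range of $\gamma=[u,\xi]$ lies in the domain of $t$, we put $t\gamma=[tu,\xi]$.

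The twist defines a line bundle $(L_\gamma)_{\gamma\in\mathcal G}$. The *regular representation* acts by left multiplication on the $\ell^p$-sum of these lines. For $p=\infty$ we use the $c_0$-sum, which gives the same norms. The matrix of a monomial does not depend on $p$, and we need only the following feature of it:

$$m_t\text{ maps }L_\gamma\text{ isometrically onto }L_{t\gamma}\text{ if }t\gamma\text{ is defined, and to }0\text{ otherwise.}\tag{1.2}$$

In particular $\varphi\in C_0(X)$ acts on $L_\gamma$ as the scalar $\varphi(r(\gamma))$.

An arrow is *Hausdorff* if it can be separated from every other arrow by disjoint open sets. The *essential representation* is the restriction of the regular one to the lines over Hausdorff arrows. Summing over $p\in P$ and taking closed spans of monomials gives $A_{\rm red}$ and $A_{\rm ess}$, with canonical contractive homomorphisms $A\to A_{\rm red}\to A_{\rm ess}$.

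These constructions are needed to state Theorems A–C, and they are all that our proofs take from [KM].

**Convention 1.2.** We fix a row of the table and let $S'\in\{S,S_0,S_{00}\}$ be the corresponding set of labels. A *polynomial* is a finite linear combination of monomials with labels in $S'$. We let $B$ be any of $A$, $A_{\rm red}$, $A_{\rm ess}$, with canonical map $\pi\colon B\to A_{\rm ess}$. If $B$ is a core, intermediate calculations take place in the ambient algebra.

## 2. The matrix analysis

For $t=(\alpha,g,\beta)$ let $N_t$ be the set of $\xi$ for which $[t,\xi]$ is a unit. Thus $t\gamma=\gamma$ if and only if $r(\gamma)\in N_t$. By definition, $N_t$ is the union of the cylinders $Z(\mu)$ with $tf_\mu=f_\mu$. So $N_t=\emptyset$ if $\alpha\ne\beta$, while for $\alpha=\beta$,
$$N_t=\bigsqcup\{Z(\alpha\rho):\rho\text{ is a minimal strongly $g$-fixed path}\}.\tag{2.1}$$
Put
$$X_H=X\setminus\bigcup_{t\in S}\big(\overline{N_t}\setminus N_t\big).$$

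**Lemma 2.1.** *The set $X_H$ is dense in $X$. An arrow $\gamma$ is Hausdorff if and only if $r(\gamma)\in X_H$.*

*Proof.* Each $N_t$ is open, so its boundary is closed and nowhere dense. As $S$ is countable, Baire's theorem gives density.

Let $\gamma=[u,\xi]$. Arrows with different sources can be separated, and every arrow with source $\xi$ has the form $t\gamma$. Basic neighbourhoods $[u,V]$ of $\gamma$ and $[tu,V]$ of $t\gamma$ meet exactly when $h_u(V)$ meets $N_t$. Hence $\gamma$ and $t\gamma$ are inseparable exactly when $r(\gamma)\in\overline{N_t}$, and they are distinct exactly when $r(\gamma)\notin N_t$. Since $\overline{N_t}$ lies in the domain of $t$, the assertion follows. $\square$

**Lemma 2.2.** *For each $b\in B$ there is a function $d_b\colon X_H\to\mathbb C$, with $|d_b|\le\|b\|$, such that the diagonal entry of $\pi(b)$ at each Hausdorff arrow $\gamma$ is $d_b(r(\gamma))$. Moreover:*

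1. *$d_b$ is locally constant if $b$ is a polynomial, and hence it is always continuous;*
2. *if $\pi(b)\ne0$, then $d_{mb}\ne0$ for some monomial $m$ with label in $S'$.*

*Proof.* By (1.2), the diagonal entry of $m_t$ at $\gamma$ vanishes if $r(\gamma)\notin N_t$. If $tf_\mu=f_\mu$, then $m_tQ_\mu=cQ_\mu$ for a scalar $c$, so the entry equals $c$ whenever $r(\gamma)\in Z(\mu)$. Thus $d_{m_t}$ is well defined. It is locally constant because $X_H$ avoids the boundary of $N_t$. Linearity and uniform approximation give the first assertion and (1).

If $\pi(b)\ne0$, then some entry of $\pi(b)$, from $L_\gamma$ to $L_{\gamma'}$ say, is nonzero. The same entry is nonzero for a nearby polynomial, so $\gamma'=t\gamma$ for some $t\in S'$. The monomial $m=m_{t^*}$ maps $L_{\gamma'}$, and no other line, onto $L_\gamma$. Hence $d_{mb}(r(\gamma))\ne0$. $\square$

Note that $d_{\varphi b}=d_{b\varphi}=\varphi\,d_b$ and $d_\varphi=\varphi$ on $X_H$, for $\varphi\in C_0(X)$.

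## 3. The compression analysis

### 3.1. Compressing polynomials

**Lemma 3.1.** *Assume (Evr), and let $t\in S$ and $\mu\in E^*$. Suppose that $t\in S_0$, or that every $G$-cycle whose range is the source of an extension of $\mu$ has an entrance. Then $\mu$ has an extension $\nu$ such that*
$$T_\nu^*m_tT_\nu\in\mathbb CW_{s(\nu)}.$$
*The same relation then holds for every extension of $\nu$.*

*Proof.* The last assertion is clear. We may assume that $T_\mu^*m_tT_\mu\neq0$. Then $T_\mu^*m_tT_\mu\doteq T_\alpha W_gT_\beta^*$, where $r(\alpha)=r(\beta)=s(\mu)$, and $|\alpha|=|\beta|$ if $t\in S_0$.

If $\alpha$ and $\beta$ are incomparable, then $\nu=\mu\beta$ gives zero. Otherwise extend $\mu$ by the shorter of them, and let $\kappa$ be the rest of the longer one. For the new $\mu$,
$$T_\mu^*m_tT_\mu\doteq T_\kappa W_g\qquad\text{or}\qquad T_\mu^*m_tT_\mu\doteq W_gT_\kappa^*,$$
where $r(\kappa)=s(\mu)$, and $g$ or $g^{-1}$ is an arrow from $s(\kappa)$ to $r(\kappa)$.

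If $|\kappa|>0$, then $t\notin S_0$ and $\kappa$ is a $G$-cycle, so it has an entrance. For $\rho$ as in (1.1) we have $T_\rho^*T_\kappa=T_\kappa^*T_\rho=0$. Thus $\nu=\mu\rho$ gives zero.

If $|\kappa|=0$, then (Evr) provides a path $\rho\in s(\mu)E^*$ that $g$ moves or strongly fixes. Accordingly,
$$T_\rho^*W_gT_\rho\doteq T_\rho^*T_{g\rho}W_{g|_\rho}$$
is $0$ or $W_{s(\rho)}$. Again take $\nu=\mu\rho$. $\square$

**Definition 3.2.** The *basic idempotents* are the $Q_\nu$ and, when $X=E^{\le\infty}$, the elements $T_\nu\Delta_{s(\nu)}T_\nu^*$ with $s(\nu)$ a finite receiver. They are contractions in $C_0(X)$. They are the indicator functions of the nonempty open sets $Z(\nu)$ and $\{\nu\}$, respectively, which we call their *supports*.

**Proposition 3.3.** *Assume (F). For every polynomial $a$ and every nonempty open $U\subseteq X$, there is a basic idempotent $Q$ with support in $U$ such that $QaQ\in\mathbb CQ$.*

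*Proof.* Suppose first that $X=E^{\le\infty}$ and that $U$ contains a finite path $\nu$ whose source $v$ is a finite receiver. Since $\Delta_vT_e=T_e^*\Delta_v=0$ for all edges $e$, we have $\Delta_vT_\alpha W_gT_\beta^*\Delta_v=0$ unless $\alpha=\beta=v$. In that case $g=v$ by (Rec). Hence $\Delta_vT_\nu^*aT_\nu\Delta_v\in\mathbb C\Delta_v$, and $Q=T_\nu\Delta_vT_\nu^*$ works.

In all other cases $U$ contains a cylinder $Z(\mu)$. Indeed, pick $\xi\in U$.

- If $\xi$ is infinite, let $\mu$ be a long prefix of $\xi$.
- If $s(\xi)$ is an infinite receiver, let $\mu=\xi e$ for a suitable edge $e$.
- Otherwise $X=\partial E$ and $s(\xi)$ is a source, and we let $\mu=\xi$.

The hypothesis of Lemma 3.1 now holds for all $t\in S'$ and all extensions of $\mu$. In the first row this is (Cyc), and in the third row $S'\subseteq S_0$. In the Toeplitz rows every finite extension of $\mu$ lies in $U$, so its source is an infinite receiver. A $G$-cycle with such a range has an entrance.

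Apply Lemma 3.1 successively to the monomials in $a$. We obtain an extension $\nu$ of $\mu$ with $T_\nu^*aT_\nu\in\mathbb CW_{s(\nu)}$, and $Q=Q_\nu$ works. $\square$

### 3.2. Compressing arbitrary elements

**Theorem 3.4.** *Assume (F). If $b\in B$ and $\pi(b)\ne0$, then there are $x\in B$ and a basic idempotent $Q$ such that $xbQ=Q$.*

*Proof.* By Lemma 2.2(2), after multiplying $b$ on the left by a monomial, we may assume that $|d_b(\xi)|=2\varepsilon>0$ for some $\xi\in X_H$. Choose a polynomial $a$ with $\|b-a\|<\varepsilon$. Then $\lambda:=d_a(\xi)$ satisfies $|\lambda|>\varepsilon$. By Lemma 2.2(1), $d_a=\lambda$ on $U\cap X_H$ for some open neighbourhood $U$ of $\xi$.

Proposition 3.3 gives a basic idempotent $Q$ with support in $U$ and $QaQ=\lambda'Q$. The support meets $X_H$ by Lemma 2.1, and comparing diagonal entries there shows that $\lambda'=\lambda$. Hence
$$\|\lambda^{-1}QbQ-Q\|\le|\lambda|^{-1}\|b-a\|<1.$$
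So $QbQ$ has an inverse $x$ in the Banach algebra $QBQ$, whose unit is $Q$. Then $xbQ=xQbQ=Q$. $\square$

### 3.3. When (F) fails

**Lemma 3.5.** *If (F) fails, then there are $t\in S'$ and a basic idempotent $Q$, with support $Z$ in the domain of $t$, such that $h_t$ fixes $Z$ pointwise and $Z\cap N_t=\emptyset$.*

*Proof.* If (Evr) fails for $g$, then $g$ fixes every path with range $v=s(g)$ and strongly fixes none. Take $t=(v,g,v)\in S_{00}$ and $Q=W_v$, and use (2.1).

If (Rec) fails in a Toeplitz row, then some $g$ fixes a path $\mu$ such that $v=s(\mu)$ is a finite receiver and $g|_\mu\ne v$. Take $t=(v,g|_\mu,v)\in S_{00}$ and $Q=\Delta_v$, whose support is $\{v\}$.

If (Cyc) fails in the first row, let $\kappa$ be a $G$-cycle with no entrance. Put $v=r(\kappa)$ and pick $g\in s(\kappa)Gv$. The set $vE^n$ is a singleton for $n\le|\kappa|$, and $\rho\mapsto\kappa(g\rho)$ is a bijection $vE^n\to vE^{n+|\kappa|}$. So every $vE^n$ is a singleton, and $Z(v)\subseteq\partial E$ is a single point. For $t=(\kappa,g,v)$, the map $h_t$ sends $Z(v)$ into itself, and $N_t=\emptyset$. Take $Q=W_v$. $\square$

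## 4. Main structural results

### 4.1. Intersection properties

*Proof of Theorem A.* (1) Let $I$ be an ideal of $B$ with $\pi(I)\ne0$. By Theorem 3.4, $I$ contains a basic idempotent $Q$, which is a nonzero element of $C_0(X)$.

In the first two rows $I$ also contains $T_\nu^*QT_\nu$, where $\nu$ is the path defining $Q$. This element is $W_{s(\nu)}$, or possibly $\Delta_{s(\nu)}$ in the second row. It is nonzero and lies in $D$.

So $I\cap D\ne\{0\}$ in every row, and in the second row $I$ is not the kernel of a Coburn–Toeplitz representation. Now take $B=A_{\rm ess}$ and $B=A$.

(2) Fix $p\in P$. On $\ell^p(X)$, or $c_0(X)$ if $p=\infty$, put
$$W_g\delta_\xi=\delta_{g\xi},\qquad T_e\delta_\xi=\delta_{e\xi},\qquad T_e^*\delta_{e\xi}=\delta_\xi,$$
with value zero on the remaining basis vectors. This is a representation of the untwisted action. It is covariant when $X=\partial E$, because regular vertices are not boundary paths. The resulting representation $\theta$ of $A$ satisfies $\theta(m_t)\delta_\xi=\delta_{h_t(\xi)}$ on the domain of $t$. It represents $C_0(X)$ by multiplication operators, so it is injective there. In particular it is Coburn–Toeplitz in the second row.

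Take $t$, $Q$ and $Z$ from Lemma 3.5 and put $a=m_tQ-Q$. Then $\theta(a)=0$, since $h_t$ fixes $Z$ pointwise. On the other hand $Z\cap N_t=\emptyset$, so $d_a=-1$ on the nonempty set $Z\cap X_H$. Hence $\pi(a)\ne0$. $\square$

### 4.2. Cartan subalgebras

*Proof of Theorem B.* (1) By (Fin) and (2.1), every $N_t$ is compact and open. So $X_H=X$, and $A_{\rm red}=A_{\rm ess}$ by Lemma 2.1. Each $d_{m_t}$ is locally constant with compact support. Hence $b\mapsto d_b$ is a contractive projection onto $C_0(X)$. By Lemma 2.2(2) its kernel contains no nonzero ideal, that is, it is faithful.

(2) Assume (F), and let $b\in A_{\rm red}$ commute with $C_0(X)$. Subtracting $d_b$, we may assume that $d_b=0$. If $b\ne0$, then Lemma 2.2 gives a monomial $m$ such that $d_{mb}$ vanishes nowhere on some nonempty open set $U$. Choose a basic idempotent $Q$ with support in $U$ and $QmQ=\lambda Q$. Then
$$QmbQ=QmQb=\lambda Qb,$$
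so $d_{mb}=\lambda d_b=0$ on the support of $Q$. This contradiction shows that $b=0$.

If (F) fails, take $t$ and $Q$ from Lemma 3.5. By (1.2), $m_tQ$ maps each $L_\gamma$ to zero or to a line over an arrow with the same range. So it commutes with $C_0(X)$. It moves some line, so it does not belong to $C_0(X)$. This implication does not use (Fin).

(3) Assume (Fin) and (F). The monomials normalise $C_0(X)$, and finite sums of the $W_v$ form an approximate unit. So the inclusion is Cartan by (1) and (2).

Conversely, let the inclusion be Cartan, with faithful conditional expectation $\Phi$. We have just seen that (F) holds. Fix $g\in G$, and put $t=(r(g),g,s(g))$ and $\varphi=\Phi(W_g)$. If $Q$ is basic and $QW_gQ=\lambda Q$, then $\varphi=\lambda$ on the support of $Q$. Comparing diagonal entries shows that $|\lambda|=1$ if this support lies in $N_t$, and $\lambda=0$ if it misses $N_t$.

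By Proposition 3.3 such supports occur in every nonempty open set. As $\varphi$ is continuous, $|\varphi|$ is the indicator function of $\overline{N_t}$. For $c=W_g|\varphi|-\varphi$ we get
$$\Phi(c^*c)=|\varphi|-|\varphi|^2=0,$$
so $c=0$. Thus $W_g$ preserves $L_\xi$ for every $\xi\in\overline{N_t}$, and (1.2) gives $\overline{N_t}=N_t$. Hence $N_t$ is compact, and the disjoint union (2.1) is finite. This is (Fin). $\square$

### 4.3. Simplicity and pure infiniteness

An idempotent is *infinite* if it is algebraically equivalent to a proper subidempotent. Following [BKM], a simple Banach algebra is *purely infinite* if for every $b\ne0$ some product $xby$ is an infinite idempotent.

*Proof of Theorem C.* Assume (Evr), (Cyc) and (Min). Let $B=A_{\rm ess}$, or let $B=A$ with $\pi$ injective. By Theorem 3.4, for each nonzero $b\in B$ there are $x,y\in B$ and a vertex $v$ with $xby=W_v$.

So for a nonzero closed ideal $I$, the set $H=\{v:W_v\in I\}$ is nonempty. It is hereditary, $G$-invariant and saturated because
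$$W_{s(e)}=T_e^*W_{r(e)}T_e,\qquad W_{r(g)}\doteq W_gW_{s(g)}W_{g^{-1}},\qquad W_v=\sum_{e\in vE^1}T_eW_{s(e)}T_e^*,$$
the last for regular $v$. By (Min), $H=E^0$. Hence $I$ contains all monomials, and $I=B$.

Assume also (Con), and let $xby=W_v$. There is a $G$-cycle $\kappa$ with an entrance and a path from one of its base vertices to $v$. Extending this path along $\kappa$, we may assume that its source is $s(\kappa)$. The first two relations above then allow us to change $x$ and $y$ so that $xby=W_{r(\kappa)}$.

For $g\in s(\kappa)Gr(\kappa)$, the elements $T_\kappa W_g$ and $W_g^*T_\kappa^*$ implement an equivalence between $W_{r(\kappa)}$ and $Q_\kappa\le W_{r(\kappa)}$. For $\rho$ as in (1.1), the difference $W_{r(\kappa)}-Q_\kappa$ dominates $Q_\rho\ne0$. So $W_{r(\kappa)}$ is infinite. This proves (1) and the sufficiency statements in (2).

Finally, let $\sigma$ be trivial and $A$ simple. Then $\pi$ is injective, and (Evr) and (Cyc) hold by Theorem A(2). Let $H\ne E^0$ be $G$-invariant, hereditary and saturated, and let $Y$ be the set of boundary paths with no vertex in $H$.

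By saturation, every regular vertex outside $H$ receives an edge whose source is outside $H$. So $Y\ne\emptyset$. Since $H$ is $G$-invariant and hereditary, the closed span of $\{\delta_\xi:\xi\in Y\}$ is invariant under the representation $\theta$ of Subsection 4.1. The restriction of $\theta$ to this subspace is nonzero and annihilates $W_v$ for $v\in H$. Simplicity forces $H=\emptyset$, which is (Min). $\square$

## 5. Digression on row-finite graphs

For $P=\{2\}$ and amenable $G$, the next result is proved in [KM, Section 10] using $C^*$-correspondences. Neither restriction is needed. The idea of testing the regular representation on principal filters, which here are the finite paths, is familiar for inverse semigroups; compare [KS].

**Proposition 5.1.** *If all vertices of $E$ are finite receivers, then $\pi\colon\mathcal T^P_{\rm red}(G,E,\sigma)\to\mathcal T^P_{\rm ess}(G,E,\sigma)$ is an isometric isomorphism, for all $G$, $\sigma$ and $P$.*

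*Proof.* Finite paths are isolated in $X=E^{\le\infty}$, so they lie in $X_H$. Thus all arrows whose source is a finite path are Hausdorff. The regular representation is a direct sum of subrepresentations indexed by the source $\xi\in X$. It therefore suffices to bound the summand at an infinite path $\xi$ by the essential norm.

Let $\xi_n$ be the prefix of $\xi$ of length $n$, and choose unit vectors $\delta\in L_\xi$ and $\delta_n\in L_{\xi_n}$. We claim that every polynomial $a$ satisfies
$$\|a\delta\|=\|a\delta_n\|\qquad\text{for all large }n.$$
For large $n$, a label occurring in $a$ has $\xi_n$ in its domain if and only if it has $\xi$ in its domain. Let $t$ and $u$ be two such labels.

- If $[t,\xi]\ne[u,\xi]$, then $[t,\xi_n]\ne[u,\xi_n]$, because prefixes of $\xi_n$ are prefixes of $\xi$.
- If $[t,\xi]=[u,\xi]$, then $m_tQ_\mu=c\,m_uQ_\mu$ for some prefix $\mu$ of $\xi$ and some $c\in\mathbb T$. So $m_t\delta=c\,m_u\delta$, and $m_t\delta_n=c\,m_u\delta_n$ for $n\ge|\mu|$.

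Hence $a\delta$ and $a\delta_n$ have the same list of absolute values of nonzero coordinates, which proves the claim.

For polynomials $a$ and $a'$ and large $n$, we conclude that
$$\|aa'\delta\|=\|aa'\delta_n\|\le\|\pi(a)\|\,\|a'\delta_n\|=\|\pi(a)\|\,\|a'\delta\|.$$
The vectors $a'\delta$ are dense in the summand at $\xi$, so the proof is complete. $\square$
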